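# Primitive permutation groups with subdegrees coprime to the degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every subdegree of a $\frac32$-transitive group is coprime to the degree. We classify the almost simple primitive groups having this much weaker property, and reduce the problem for arbitrary primitive groups to the almost simple and affine cases. The main step is a complete determination of the almost simple primitive groups whose point stabiliser has even order but whose subdegrees are all odd.

## 1. Introduction

The *subdegrees* of a finite transitive permutation group are the orbit lengths of a point stabiliser. The group is *$\frac32$-transitive* if its nontrivial subdegrees are equal and greater than 1. Wielandt [W] showed that such a group is primitive or Frobenius. Bamberg, Giudici, Liebeck, Praeger and Saxl [BGLPS] proved that the primitive ones are affine or almost simple. Their almost simple examples are the 2-transitive groups, $A_7$ and $S_7$ on pairs, and certain groups with socle $\mathrm{PSL}_2(2^f)$. The affine case was completed in [GLPST] and [LPS].

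In a $\frac32$-transitive group of degree $n$ the common subdegree divides $n-1$. Hence

$$\text{every subdegree is coprime to the degree.}\tag{$*$}$$

We carry out the classification assuming only $(*)$. The subdegrees may now take arbitrarily many values, and new infinite families appear. We begin with a reduction theorem.

**Theorem 1.1.** *A finite primitive group $G$ of degree $n$ satisfying $(*)$ is affine, almost simple or of product type. In the last case write $T^k\trianglelefteq G\le G_1\wr K$, where $G_1$ is the almost simple primitive component, $T$ is its socle, and $K\le S_k$ is the group induced on the coordinates. Then $G_1$ satisfies $(*)$, and either*

1. *$|K|$ is coprime to $n$; or*
2. *$G_1$ is 2-transitive and all orbits of $K$ on subsets of $\{1,\dots,k\}$ have length coprime to $n$.*

*Conversely, these conditions imply $(*)$ for a group of product type, provided that in (2) the group $G_1$ is not ${}^2G_2(3)$ of degree 28.*

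For an affine group of degree $p^d$, condition $(*)$ says that the point stabiliser is a $p'$-group or a $p$-exceptional linear group, as treated in [GLPST]. Our main result settles the almost simple case. Actions are listed up to permutation isomorphism, and $P_k$, $P_{k,l}$ denote parabolic subgroups in the usual way.

**Theorem 1.2.** *Let $G$ be an almost simple primitive group of degree $n$ with socle $L$ and point stabiliser $H$. Then $G$ satisfies $(*)$ if and only if one of the following holds.*

1. *$G$ is 2-transitive.*
2. *$H$ is a Hall subgroup of $G$.*
3. *$L=A_m$ acts on $k$-sets, $2\le k<m/2$, and $\binom mk$ is coprime to $\binom ki\binom{m-k}i$ for all $i\le k$.*
4. *$L=\mathrm{PSL}_d(q)$ acts on $k$-spaces, $2\le k\le d/2$, and $\binom dk_q$ is coprime to $\binom ki_q\binom{d-k}i_q$ for all $i\le k$.*
5. *$H$ is parabolic, as in Table 1.*
6. *$L=\mathrm{PSL}_2(q)$ with $q=2^f\ge8$, $n=\frac12q(q-1)$, and $|G:L|$ is coprime to $n$.*
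7. *$L=McL$ and $n=275$.*

**Table 1**

| $L$ | $H\cap L$ | Conditions |
|---|---|---|
| $\mathrm{PSL}_3(q)$ | $P_{1,2}$ | $q$ even |
| $\mathrm{PSL}_5(q)$ | $P_{2,3}$ | $q$ even |
| $\mathrm{PSL}_6(q)$ | $P_{2,4}$ | $q$ a power of 4 |
| $\mathrm{Sp}_4(q)$ | Borel | $q\ge4$ even |
| $\mathrm{PSU}_4(q)$, $\mathrm{PSU}_5(q)$ | $P_2$ | $q$ even |
| $\mathrm{PSp}_6(q)$, $\Omega_7(q)$, $\mathrm P\Omega_8^-(q)$ | $P_3$ | none |
| $\Omega^\epsilon_{2l}(q)$, $l\ge4$ | $P_1$ | $q$ even, $l\not\equiv1-\epsilon\pmod4$ |

The Hall subgroups of simple groups are known; see [VR]. Case (3) occurs for every $k$, for instance when $m\equiv k\pmod{k!\,(2k)!}$. The examples of [BGLPS] lie in (1), (3) and (6).

A key result of [BGLPS] finds a subdegree divisible by the characteristic in a group of Lie type. We need its counterpart for the prime 2, in every characteristic and for every socle.

**Theorem 1.3.** *Let $G,L,H,n$ be as above, with $|H|$ even. All subdegrees of $G$ are odd if and only if one of the following holds, where $j\ge2$.*

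1. *$G$ is 2-transitive and $n$ is even.*
2. *$L=A_m$ acts on $(2^j-1)$-sets with $m\equiv-2\pmod{2^j}$, or on partitions into two parts of size $2^j-1$.*
3. *$L=\mathrm{PSL}_2(q)$ with $q=2^f\ge8$, $n=\frac12q(q-1)$, and $|G:L|$ is odd.*
4. *$G=\mathrm{PSU}_3(3)$ and $n=36$.*
5. *$q$ is odd and $H$ is parabolic, as in Table 2.*

**Table 2**

| $L$ | $H\cap L$ | Conditions |
|---|---|---|
| $\mathrm{PSL}_d(q)$ | $P_k$, $k\le d/2$ | $k=2^j-1$, $d\equiv-2\pmod{2^j}$ |
| $\mathrm{PSp}_{2m}(q)$, $\Omega_{2m+1}(q)$, $\mathrm P\Omega^-_{2m+2}(q)$, $\mathrm{PSU}_{2m}(q)$, $\mathrm{PSU}_{2m+1}(q)$ | $P_m$ | $m=2^j-1$ |
| $\mathrm P\Omega^+_{2m}(q)$ | $P_m$ | $\lfloor m/2\rfloor=2^j-1$ |
| $E_7(q)$ | $P_7$ | none |

The link between subdegrees and triple factorisations explained in [BGLPS, §1] gives the following.

**Corollary 1.4.** *Let $H$ be a core-free maximal subgroup of even order in an almost simple group $G$, and let $P\in\mathrm{Syl}_2(H)$. Then $G=HN_G(P)H$ exactly in the cases of Theorem 1.3.*

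One would like a version of Theorem 1.3 for every prime $r$. We do not obtain this: for odd $r$ other than the characteristic, the non-parabolic actions of groups of Lie type remain open. Further examples certainly occur for odd primes, such as $HS$ of degree 100 with $r=5$.

Our proofs use the classification of finite simple groups and several results and tables of [BGLPS], so they do not give an independent proof of the theorems there. The counting method in Lemma 2.1(iii), the commutator argument in Lemma 4.4, and the idea of combining Tits' lemma with the parity of parabolic indices also come from that paper. No new machine computation is needed.

## 2. Basic lemmas

Except in Lemma 2.1 and Section 3, $G$ is almost simple and primitive of degree $n$, with socle $L$. We write $H=G_\alpha$ and $H_0=H\cap L$. An *$r$-subdegree* is a subdegree divisible by $r$.

We treat $A_m$ and $S_m$ as groups of alternating type. The remaining groups with socle $A_6$ are viewed as having socle $\mathrm{PSL}_2(9)$. The groups $\mathrm{PSL}_2(7)$, $\mathrm{PSL}_2(8)$, $\mathrm{PSU}_3(3)$ and $\mathrm{PSU}_4(2)$ are always taken under these names.

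**Lemma 2.1.** *Let $G$ be transitive of degree $n$ with point stabiliser $H$, and let $r$ be a prime.*

*(i) Each subdegree of a transitive normal subgroup divides a subdegree of $G$.*

*(ii) If $O_r(H)\ne1$, then $G$ has an $r$-subdegree.*

*(iii) The same holds if $|x^G|>|x^G\cap H|^2$ for some $r$-element $x\in H$, or if $|P^G|>|P^H|^2$ for $P\in\mathrm{Syl}_r(H)$.*

*(iv) If $r$ divides $n$, then some suborbit other than $\{\alpha\}$ has length coprime to $r$.*

*(v) If $n$ is odd and $|G|$ is even, then $G$ has an even subdegree.*

*(vi) If $u\ne1$ has odd order, is inverted by an element of $H$, and satisfies $H\cap H^u=C_H(u)$, then $G$ has an even subdegree.*

*Proof.* For (i)–(iii) see [BGLPS, Lemmas 2.1 and 2.6]. Part (iv) holds because the other suborbits cover $n-1$ points. In (v), an involution interchanges two points and so yields an undirected orbital graph. A regular graph of odd order has even valency. In (vi), $C_H(u)$ has index 2 in the stabiliser of $\{u,u^{-1}\}$ in $H$. ∎

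**Lemma 2.2.** *If $H_0=C_L(\theta)$ for an involution $\theta\in\mathrm{Aut}(L)$, then $G$ has an even subdegree.*

*Proof.* By Lemma 2.1 we may assume that $O_2(H_0)=1$, and work with $L$ acting on $\theta^L$. Put $A=L\langle\theta\rangle$. By Glauberman's $Z^*$-theorem [G], $\theta$ commutes with a conjugate $\theta'\ne\theta$. Then $t=\theta\theta'$ is an involution in $H_0$.

If $\theta\in O_2(C_A(\theta'))$, then $t\in O_2(C_L(\theta'))=1$, which is false. So by the Baer–Suzuki theorem, $\theta$ inverts an element $u\ne1$ of odd order in $C_A(\theta')$. Now $u\in L$, and $t$ inverts $u$. Since $\theta^u=\theta u^2$, the stabiliser of $\theta^u$ in $H_0$ is $C_{H_0}(u)$. Apply Lemma 2.1(vi). ∎

**Lemma 2.3.** *Let $X$ be of Lie type in odd characteristic $p$, with a proper parabolic subgroup $R$ of odd index. Then $X$ is untwisted of type $A_m$ ($m=2$ or $m\ge4$) or $E_6$, and the type of $R$ is not invariant under the diagram symmetry.*

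*Proof.* Let $W$ be the relative Weyl group and $J$ the type of $R$. The index of $R$ is a sum of $|W:W_J|$ powers of $p$, so $|W:W_J|$ is odd. The longest element of $W$ is an involution outside $W_J$, and therefore cannot normalise $W_J$. This leaves types $A_m$, $D_m$ with $m$ odd, and $E_6$, with $J$ not invariant. In type $D_m$, including $D_3=A_3$, such a set $J$ omits a spin node, and then $2^{m-1}$ divides $|W:W_J|$. ∎

Let $H_1$ be the intersection of the normalisers in $H$ of its components. Call a component $X$ of Lie type *admissible* if either

- $X$ is not of one of the types in Lemma 2.3; or
- $H_1$ induces the diagram symmetry on every component $Y$ with $Y/Z(Y)\cong X/Z(X)$.

Recall Tits' lemma [BGLPS, Lemma 2.3]: in a quasisimple group of Lie type in characteristic $p$, a proper subgroup of index coprime to $p$ lies in a proper parabolic subgroup. In particular $p$ divides $n$ whenever $L$ has characteristic $p$ and $H$ is not parabolic.

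**Lemma 2.4.** *Let $L$ have odd characteristic $p$, with $H$ not parabolic. Suppose that all components of $H$ are of Lie type in characteristic $p$, and that $C_H(E(H))$ is soluble. If $H$ has an admissible component $X$, then $G$ has an even subdegree.*

*Proof.* Suppose not. By Lemma 2.1(iv) there is $\beta\ne\alpha$ such that $D=H_\beta$ has index coprime to $2p$ in $H$. Then $|Y:D\cap Y|$ is coprime to $2p$ for every component $Y$ of $H$. Let $N$ be the product of the components $Y$ with $Y/Z(Y)\cong X/Z(X)$.

We first show that $N\le D$. If one of these components $Y$ is not in $D$, let $R$ be the smallest parabolic subgroup of $Y$ containing $D\cap Y$. It is proper and has odd index. It is normalised by $D\cap H_1$, which has odd index in $H_1$ and so induces the diagram symmetry on $Y$ whenever $H_1$ does. This contradicts Lemma 2.3.

Next we show that each component $C$ of $D$ is a component of $H$. Suppose otherwise, and let $Y$ be any component of $H$. If $Y\le D$, then $Y$ and $C$ are distinct components of $D$ and commute. If $Y\not\le D$, then $O_p(R)\le D\cap Y\le R$ for a proper parabolic subgroup $R$ of $Y$. Here $O_p(R)$ is subnormal in $D$, so $C$ centralises it. As $C_Y(O_p(R))$ is soluble, $C\not\le Y$. Hence $C$ centralises the subnormal subgroup $D\cap Y$, which contains a Sylow $p$-subgroup of $Y$. It follows that $C$ normalises $Y$ and, being perfect, centralises it. Thus $C\le C_H(E(H))$, a contradiction.

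So $N$ is the product of all components of $D$ that are isomorphic to $X$ modulo centres. The same argument applies to $G_\beta$, in which $D$ has the same index. Hence $N$ is normal in $\langle H,G_\beta\rangle=G$, which is impossible. ∎

We quote the following results, stated under our conventions on isomorphic groups.

**Proposition 2.5.**

*(a) [BGLPS, Theorem 1.3] Let $L$ have characteristic $p$ dividing $|H|$. Then $G$ has a $p$-subdegree, unless $G=\mathrm{Sp}_{2d}(2)$ is 2-transitive, or $G$ is as in Theorem 1.3(3), or $L=\mathrm{PSU}_3(5)$ and $n=50$.*

*(b) [B, Corollary 3] If $|H|$ is odd, then $G$ is 2-transitive or has a regular suborbit.*

*(c) [BT2] Let $L$ have odd characteristic $p$, and let $N$ be the normaliser in $L$ of a Frobenius-stable maximal torus of the ambient algebraic group. Then $N\cap N^g$ is a $p$-group for some $g\in L$.*

If $G$ has a regular suborbit, then $|H|$ is a subdegree. In that case $(*)$ holds precisely when $H$ is a Hall subgroup, and both Theorems 1.2 and 1.3 are immediate. We use this without further comment.

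## 3. The reduction theorem

In this section we deduce Theorem 1.1 from Theorem 1.2. Let $G$ be primitive, and let $r$ be a prime dividing $n$ such that $G$ has no $r$-subdegree. By [BGLPS, Lemmas 3.1 and 3.3], neither $G$ nor a primitive component of $G$ has diagonal type. This also excludes twisted wreath products. By the O'Nan–Scott theorem, $G$ is affine, almost simple or of product type.

Suppose that $G\le G_1\wr K$ has product type on $\Delta^k$, and take $\alpha=(\delta,\dots,\delta)$. By [BGLPS, Lemma 3.1], $G_1$ has no $r$-subdegree, and the orbits of $K$ on subsets have length coprime to $r$.

We claim that $G_1$ is 2-transitive if $r$ divides $|K|$. Otherwise choose $\delta_1,\delta_2$ in distinct nontrivial suborbits of $G_1$. Let $I$ be the support of an $r$-cycle of some element of $K$, and fix $i\in I$. Let $\omega$ have entry $\delta_1$ at $i$, entry $\delta_2$ on $I\setminus\{i\}$, and entry $\delta$ elsewhere. The image of $H_\omega$ in $K$ fixes both $I$ and $i$, so it lies in a subgroup of index $r$ in the stabiliser of $I$. Since $H$ maps onto $K$, this gives an $r$-subdegree. The claim follows, and with it the necessity of the conditions.

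For the converse, let $\mathcal O$ be the set of $T_\delta$-orbits on $\Delta$. Every subdegree of $G$ is a product of subdegrees of $T$, multiplied by the length of an $H$-orbit on $\mathcal O^k$. So if $G_1$ satisfies $(*)$, then $G$ does so exactly when these last orbits have length coprime to $n$. This criterion also applies to the excluded component.

In each case of Theorem 1.2, the group induced by $(G_1)_\delta$ on $\mathcal O$ has order coprime to $n$. This is clear in cases (2) and (6). In the other cases the group is trivial, except that it has order 3 for ${}^2G_2(3)$ of degree 28, and order 2 in the first four lines of Table 1, where $n$ is odd. Hence condition (1) of Theorem 1.1 suffices. Under condition (2), with ${}^2G_2(3)$ excluded, $T$ is 2-transitive and $\mathcal O^k$ is the set of subsets of $\{1,\dots,k\}$. This proves Theorem 1.1. ∎

## 4. Alternating groups

**Theorem 4.1.** *Theorems 1.2 and 1.3 hold for $G=A_m$ and $G=S_m$.*

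On $k$-sets, with $k<m/2$, the subdegrees are $\binom ki\binom{m-k}i$. By Lucas' theorem they are all odd exactly when $k=2^j-1$ and $m-k\equiv-1\pmod{2^j}$ for some $j \ge 1$. This settles intransitive stabilisers. The next three lemmas cover the rest.

**Lemma 4.2.** *Let $G$ act on partitions into two parts of size $a\ge3$. All subdegrees are odd if and only if $a+1$ is a power of 2. Condition $(*)$ holds if and only if $a\in\{3,4\}$.*

*Proof.* Here $n=\frac12\binom{2a}a$. The subdegrees are $\binom ai^2$ for $i<a/2$, together with $\frac12\binom a{a/2}^2$ when $a$ is even. This gives the first assertion. Also $n$ is odd only when $a$ is a power of 2, so $(*)$ forces $a$ or $a+1$ to be a power of 2.

A prime $r$ with $\frac12(a+1)<r\le\frac23a$ divides both $n$ and $\binom a{r-1}$. Such a prime exists for $a\ge49$, since there is a prime between $x$ and $6x/5$ for $x\ge25$ [N]. For $a=7,8,15,16,31,32$ the primes $3,5,3,3,17,17$ respectively divide $n$ and a subdegree. Finally, $a=3$ gives a 2-transitive action, and $a=4$ gives $\mathrm{PSL}_4(2)$ on 2-spaces, with subdegrees $1,16,18$. ∎

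**Lemma 4.3.** *Let $G$ act on partitions into $b\ge3$ parts of size $a\ge2$. Then every prime $r$ dividing $|H|$ divides a subdegree.*

*Proof.* Suppose that $r\le b$. If $a=r=2$, then $O_2(H)\ne1$. Otherwise choose $\pi\in S_b$ whose class has size divisible by $r$. This is possible because the centraliser of a Sylow $r$-subgroup is proper and so misses some class. Take a second partition whose intersection matrix with the first is $(a-1)I+M_\pi$, where $M_\pi$ is the permutation matrix of $\pi$.

For $a\ge3$, the image in $S_b$ of the two-point stabiliser centralises $\pi$. For $a=2$, it preserves the undirected graph formed by the cycles of $\pi$, whose automorphism group contains $C_{S_b}(\pi)$ with index a power of 2. Since $H$ maps onto $S_b$, we obtain an $r$-subdegree.

If $b<r\le a$, use the circulant intersection matrix with first row $(a-r,r-1,1,0,\dots,0)$. The order of the two-point stabiliser has the same $r$-part as $((a-r)!\,(r-1)!)^b$. This is smaller than the $r$-part of $(a!)^b$. ∎

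**Lemma 4.4.** *If $H$ is primitive on $m$ letters, then $G$ is 2-transitive, or has a regular suborbit, or has even degree and an even subdegree.*

*Proof.* For $m>12$ there is a regular suborbit by [BGS1]. For $m\le12$ we use the maximal subgroups in [At]. Apart from 2-transitive actions of degree 6 or 15, the degree is even, and the cases are as follows.

If $m=11$ or 12, then $H$ has minimal degree at least 8 and contains an involution with a fixed letter. This involution inverts a 3-cycle $u$. A commutator with $u$ moves at most six letters, so $H\cap H^u=C_H(u)$. Lemma 2.1(vi) applies.

If $8\le m\le10$, then $H$ is one of $\mathrm{PGL}_2(7)$, $\mathrm{P\Gamma L}_2(8)$, $\mathrm{ASL}_2(3)$, $\mathrm{AGL}_2(3)$, $M_{10}$, $\mathrm{P\Gamma L}_2(9)$. In each case 3 divides $n$, and $H$ has no proper subgroup of index coprime to 6. Lemma 2.1(iv) gives an even subdegree.

Finally, $\mathrm{AGL}_1(7)<S_7$ has seven involutions, lying in a class of size 105. Lemma 2.1(iii) applies. ∎

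## 5. Groups of Lie type: parabolic actions

**Theorem 5.1.** *Theorems 1.2 and 1.3 hold when $H$ is parabolic.*

Write $H_0=P_J$, where $J$ is a set of simple roots. The orbitals of $L$ correspond to the double cosets $W_JwW_J$, and are fixed by diagonal and field automorphisms. For a minimal representative $w$, the subdegree is a power of $p$ times $|P_J:P_{J\cap J^w}|$; see [BCN, Chapters 9 and 10]. We write $[i]=(q^i-1)/(q-1)$, and $\Phi_e$ for the value at $q$ of the $e$th cyclotomic polynomial.

Groups of relative rank 1 are 2-transitive, so we exclude them. Suppose that $J$ omits exactly two nodes, interchanged by $G$. Then $G$ interchanges the orbitals of the two corresponding reflections and has an even subdegree. If $q$ is odd then $n$ is also even, by Lemma 2.3, so no example arises.

### 5.1. Linear groups

On $k$-spaces the subdegrees are $q^{i^2}\binom ki_q\binom{d-k}i_q$. For odd $q$ these have the same parity as $\binom ki\binom{d-k}i$. This gives Theorem 1.2(4) and the first line of Table 2.

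Now let $H_0=P_{k,d-k}$ with $q$ even, and put $l=d-2k>0$. Here $n=\binom d{2k}_q\binom{2k}k_q$. The $L$-orbitals correspond to the $3\times3$ non-negative integer matrices with row and column sums $(k,l,k)$. The odd part of a subdegree is the product of the $q$-multinomial coefficients of the rows.

The first row $(e-1,1,k-e)$ shows that $[e]$ divides a subdegree for each $e\le k$. If $l>k$, the middle row $(k,l-k-1,1)$ gives a subdegree divisible by $\Phi_{k+1}$, which divides $n$. Hence $(*)$ holds exactly when $l\le k$ and $n$ is coprime to $[1][2]\cdots[k]$.

If $k\ge3$ is odd, then $\Phi_2$ divides $n$. If $k\ge6$ is even, then $\Phi_{k/2+1}$ divides $n$. If $k=4$, then $\Phi_6\Phi_9$ divides $n$, so 3 divides both $n$ and $[2][3]$. Thus $k\le2$. The case $(k,l)=(1,1)$ satisfies $(*)$. For $(k,l)=(2,1)$ and $(2,2)$ we have $n\equiv2$ and $n\equiv6\pmod{q+1}$ respectively. This gives the first three lines of Table 1.

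### 5.2. The other classical groups

The Borel action of $\mathrm{Sp}_4(2^f)$ has odd degree and all subdegrees powers of 2, so it satisfies $(*)$. For $\mathrm P\Omega_8^+(q)$ with triality, $q+1$ divides $n$ and a subdegree, so there is no example. In the remaining cases $H$ fixes a totally singular $k$-space $U$ in a space of Witt index $m$.

*Suppose that $k<m$.* Some subdegree is divisible by the number $N$ of singular points of $U^\perp/U$. For odd $q$ both $N$ and $n$ are even. So let $q$ be even. In the symplectic and unitary cases, $q+1$ divides both $N$ and $n$.

Consider $\Omega_{2l}^\epsilon(q)$. Then $n=\binom mk_q\prod_{i=m-k+1}^m(q^{i-\epsilon}+1)$, which is divisible by $q+1$ if $k\ge2$. In that case take
$$U=\langle e_1,\dots,e_k\rangle,\qquad V=\langle e_1,\dots,e_{k-2},e_{k+1},f_k\rangle$$
in a standard basis. The stabiliser of both fixes the flag $U\cap V<U\cap V^\perp<U$. The subdegree is therefore divisible by $[k][k-1]$, and hence by $q+1$.

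If $k=1$, the subdegrees are $1$, $qN$ and $q^{2l-2}$, where $N=(q^{l-1}-\epsilon)(q^{l-2}+\epsilon)/(q-1)$. Thus
$$\gcd(n,N)=\gcd(q^{2l-2}+1,N)=\gcd(q^2+1,q^{l-2}+\epsilon).$$
This equals 1 precisely when $l\not\equiv1-\epsilon\pmod4$.

*Suppose that $k=m$.* Up to powers of $p$, the subdegrees are $\binom mi_q$, or $\binom mi_{q^2}$ in the unitary case. For $\mathrm P\Omega^+_{2m}(q)$ only even $i$ occur. Lucas' theorem gives lines 2 and 3 of Table 2.

In the non-unitary cases $n=\prod(q^i+1)$. The range is $1\le i\le m$ for $\mathrm{PSp}_{2m}$ and $\Omega_{2m+1}$, it is $1\le i\le m-1$ for plus type, and it is $2\le i\le m+1$ for minus type. If $m\ge4$, let $e$ be the even member of $\{m-1,m\}$. Then $\Phi_e$ divides both $\binom m2_q$ and $n$. For $\mathrm{PSp}_4(q)$ a common factor is $q+1$. For $m=3$, condition $(*)$ holds: $[3]$ is odd, and $q$ has odd order modulo each of its prime divisors.

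In the unitary case, $n$ is $\prod_{i=1}^m(q^{2i-1}+1)$ or $\prod_{i=1}^m(q^{2i+1}+1)$. If $m\ge3$ and $e\in\{m-1,m\}$ is odd, then $\Phi_{2e}$ divides both $n$ and $\binom m2_{q^2}$. If $m=2$, then $q^2+1$ is coprime to $n$ exactly when $q$ is even. This completes Table 1.

### 5.3. Exceptional groups

Choose a node outside $J$, and obtain $I$ by deleting its neighbours from $J$. Then $d_1=|P_J:P_I|$ divides a subdegree. The Borel action of $G_2(3^f)$ was excluded above. By the order formulae, $q+1$ divides both $n$ and $d_1$, except in the following cases, where we record another common factor.

| $L$ | $H_0$ | Common factor |
|---|---|---|
| $E_6(q)$ | $P_1,P_6,P_{1,6}$ | $\Phi_6$ |
| $E_7(q)$ | $P_2,P_7$ | $\Phi_6$ |
| $E_7(q)$ | $P_5$ | $\Phi_3$ |
| ${}^2E_6(q)$ | Levi type $A_2(q)A_1(q^2)$ | $\Phi_4$ |
| ${}^2F_4(q)'$ | the class with $d_1=q^2+1$ | $\Phi_4$ |

So $(*)$ never holds. For odd $q$, the number $d_1$ is even except for $P_2$ and $P_7$ in $E_7(q)$. The corresponding actions of $W(E_7)$ have degrees 576 and 56. The first has a subdegree 140, and the second has subdegrees $1,1,27,27$. This completes Table 2 and the proof of Theorem 5.1. ∎

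## 6. Classical groups

**Theorem 6.1.** *Let $L$ be classical in odd characteristic, with $H$ non-parabolic of even order. Then $G$ has an even subdegree unless $G=\mathrm{PSU}_3(3)$ and $n=36$.*

Assume that all subdegrees are odd. By Lemmas 2.1 and 2.2, $n$ is even, $O_2(H)=1$, and $H_0$ is not the centraliser of an involutory automorphism. We use Aschbacher's classes as described in [KL] and [BHR], and write $d$ for the dimension of the natural module.

### 6.1. Immediate eliminations

In the following cases $H_0$ is the centraliser of an involution in $\mathrm{Aut}(L)$:

- non-parabolic members of $\mathcal C_1$;
- members of $\mathcal C_2$ with two summands;
- members of $\mathcal C_3$ or $\mathcal C_5$ associated with a quadratic extension;
- members of $\mathcal C_8$.

In $\mathcal C_2$ with at least three summands, the changes of sign on pairs of summands generate a nontrivial normal 2-subgroup of $H$. In $\mathcal C_6$ with $d$ even we also have $O_2(H)\ne1$. A subfield subgroup for an extension of odd degree contains a Sylow 2-subgroup of $L$, so $n$ is odd. None of these cases can occur.

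### 6.2. Almost simple irreducible subgroups

By [BGS2], as stated in [BGLPS, §6.9], the action has a regular suborbit, or is equivalent to a geometric action, or appears with its subdegrees in the table of that section. Every entry in odd characteristic has an even subdegree, except $\mathrm{PSU}_3(3)$ on the cosets of $\mathrm{PSL}_3(2)$. Its subdegrees are $1,7,7,21$, and the outer automorphism fuses the two suborbits of length 7.

### 6.3. Classes $\mathcal C_3$, $\mathcal C_4$ and $\mathcal C_7$

We postpone the Singer normalisers to §6.5. A soluble tensor factor gives $O_2(H)\ne1$. Otherwise Lemma 2.4 applies, unless $L=\mathrm{PSL}_d(q)$ and $H$ has one of the types
$$\mathrm{GL}_a(q^k)\ (k\ge3),\qquad \mathrm{GL}_a(q)\otimes\mathrm{GL}_b(q)\ (b>a),\qquad \mathrm{GL}_a(q)\wr S_t\ \text{(tensor induced)},$$
with $a\ge3$.

Let $\nu(h)$ be the codimension of a largest eigenspace of $h$ over the algebraic closure. We claim that $\nu(h)\ge3$ for $1\ne h\in H_0$. It suffices to consider elements of prime order. In the first type, $h$ either permutes $k$ summands of dimension $a$ cyclically, or acts on them by Galois conjugate matrices, and the claim is clear. For tensor products, a non-scalar action on one factor gives $\nu(h)\ge a$. An element permuting tensor factors has $\nu(h)\ge\binom a2$.

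Choose $t\in H_0$ represented by a non-scalar matrix with eigenvalues $\pm1$. It inverts a transvection $u$. If $h\in H_0\cap H_0^u$, then $u^hu^{-1}$ lies in $H_0$ and has $\nu\le2$, so it is trivial. Hence $H_0\cap H_0^u=C_{H_0}(u)$, and Lemma 2.1(vi) gives a contradiction.

### 6.4. Class $\mathcal C_6$ with $d$ odd

Here $L=\mathrm{PSL}_d^\epsilon(q)$, $d=s^m$, and $H_0\le s^{2m}.\mathrm{Sp}_{2m}(s)$. There are $d^2$ involutions in $H_0$ inverting $s^{2m}$; let $t$ be one of them. For any involution $y\in H_0$, the Brauer character of a lift has squared modulus $|C_{s^{2m}}(y)|$. Hence $|t^L\cap H_0|\le d^2$, and the eigenspaces of $t$ have dimensions $(d\pm1)/2$. Therefore
$$|t^L|\ge\tfrac12q^{(d^2-1)/2}>d^4,$$
where we use $q\ge5$ if $d=3$. This contradicts Lemma 2.1(iii).

### 6.5. Singer normalisers

Here $L=\mathrm{PSL}_d^\epsilon(q)$ with $d$ an odd prime. Let $C$ be the Singer subgroup of $\mathrm{PGL}_d^\epsilon(q)$ normalised by $H$, of odd order $(q^d-\epsilon)/(q-\epsilon)$. An involution $x\in H$ lies outside $\mathrm{PGL}_d^\epsilon(q)$.

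The group $N_{\mathrm{Aut}(L)}(C)/C$ is abelian, and maps to $\mathrm{Aut}(L)/\mathrm{PGL}_d^\epsilon(q)$ with kernel of odd order $d$. So $x^G\cap H\subseteq xC$. Thus $|x^G\cap H|\le c$, where $c$ is the number of elements of $C$ inverted by $x$. By [BGLPS, Lemma 5.8], $|x^L|>\frac12q^{(d^2-3)/2}$ if $d\ge5$, and also if $d=3$ and $x$ is a field or graph-field automorphism.

For $d\ge5$ we have $c<2q^{d-1}$. For $d=3$ and $x$ a field or graph-field automorphism, we have $q\ge9$ and $c\le q+\sqrt q+1$. For $d=3$ and $x$ a graph automorphism,
$$|x^L|=\frac{q^2(q^3-\epsilon)}{(3,q-\epsilon)}\ge2q^2|C|>|C|^2.$$
In all cases $|x^G|>c^2$, a contradiction.

### 6.6. Triality

The additional subgroups of $\mathrm P\Omega_8^+(q)$ are listed in [BGLPS, §6.10]. Those with component $G_2(q)$, $\mathrm{SU}_3(q)$ or $\mathrm{SL}_3(q)$ are excluded by Lemma 2.4. In the last case, the element interchanging the two totally singular 4-spaces induces the diagram symmetry on $\mathrm{SL}_3(q)$. The torus normaliser is excluded by Proposition 2.5(c), and $[2^9].\mathrm{PSL}_3(2)$ has a nontrivial normal 2-subgroup. This proves Theorem 6.1. ∎

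## 7. Exceptional groups of Lie type

**Theorem 7.1.** *Let $L$ be exceptional in odd characteristic, with $H$ non-parabolic. Then $G$ has an even subdegree.*

*Proof.* Suppose not. We use the description of maximal subgroups in [LS2], summarised in [BGLPS, Lemma 7.6], together with the complete lists in [BHR] and [C] for types other than $E_7$ and $E_8$.

As before, $O_2(H)=1$. Subfield subgroups for extensions of odd degree have odd index. The other subfield and twisted subgroups are involution centralisers. Torus normalisers have even order and are excluded by Proposition 2.5(c). This already finishes ${}^2G_2(q)$.

Consider the other subgroups of maximal rank [LSS]. A factor $A_1(3)$ gives $O_2(H)\ne1$, so we may assume there is none. If $L\ne E_6^\epsilon(q)$, then $-1$ lies in the Weyl group of the algebraic group. It yields an element of $H_0$ normalising all components and inducing the diagram symmetry on those of type $A_m$ ($m\ge2$) or $E_6$. So Lemma 2.4 applies.

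That lemma also covers every remaining subgroup with an admissible component and no components of other characteristic. We are left with the following possibilities for $H_0$.

(a) Types $A_2(q)^3$, $A_2(q^3)$ and $A_2(q^2)A_2(q)$ in $E_6^\epsilon(q)$.

(b) Socle $\mathrm{PSL}_3(q)$, in ${}^3D_4(q)$, $E_6^\epsilon(q)$ or $E_7(q)$.

(c) The local subgroups $3^3.\mathrm{SL}_3(3)<F_4(p)$ and $3^{3+3}.\mathrm{SL}_3(3)<E_6^\epsilon(p)$ with $p\ge5$. Also the subgroups $5^3.\mathrm{SL}_3(5)$, $(A_5\times A_6).2^2$ and $\mathrm{PGL}_2(q)\times S_5$ of $E_8(q)$.

(d) In $E_7(q)$ or $E_8(q)$: socle $\mathrm{PSL}_3(s)$ with $s\le9$, or $\mathrm{PSL}_5(s)$ with $s\le9$ (in $E_8$ only), or a non-generic simple group from the tables of [LS1].

(e) In $F_4(q)$ or $E_6^\epsilon(q)$: socle $\mathrm{PSL}_2(s)$ with $s\le27$, or ${}^3D_4(2)$ (in $F_4$), or $M_{12}$ or ${}^2F_4(2)'$ (in $E_6^\epsilon$).

(f) In $G_2(q)$: $\mathrm{PSL}_2(13)$, or $\mathrm{PSL}_2(8)$ or $G_2(2)$ with $q\ge5$, or $J_1$ with $q=11$.

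Every involution class of $L$ has more than $M^2$ elements, with $M$ as follows [BT1, §2.3].

| $L$ | $G_2(q)$ | ${}^3D_4(q)$, $F_4(q)$ | $E_6^\epsilon(q)$ | $E_7(q)$ | $E_8(q)$ |
|---|---|---|---|---|---|
| $M$ | $q^4$ | $q^8$ | $q^{15}$ | $q^{26}$ | $q^{56}$ |

By Lemma 2.1(iii), $H_0$ must contain more than $M$ involutions.

The group $\mathrm{PGL}_3(q)$ has $q^2(q^2+q+1)$ involutions and $q^2(q^3-1)$ involutory graph automorphisms. It follows that $H_0$ has fewer than $q^6$ involutions in (b), and fewer than $q^{15}$ in (a). In (a) the largest contribution, of order $q^{13}$, comes from involutions that interchange two $A_2$ factors of the algebraic subgroup. In (c) and (d) we have $|H_0|<M$.

In (e) there are fewer than 1000 involutions for socles $\mathrm{PSL}_2(s)$ and $M_{12}$. There are 13455 for ${}^2F_4(2)'$ and 69615 for ${}^3D_4(2)$. In (f) the numbers are $91$, $63$, $315$ and $1463$ respectively. Only two cases survive.

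The first is ${}^3D_4(2).3<F_4(3)$. Here 3 divides $n$, while $H$ has no proper subgroup of index coprime to 6, since the maximal parabolic subgroups of ${}^3D_4(2)$ have indices 819 and 2457. This contradicts Lemma 2.1(iv).

The second is $\mathrm{PSL}_2(13)<G_2(3)$. Every proper subgroup of odd index in $\mathrm{PSL}_2(13)$ has index divisible by 7, but 7 does not divide $n-1=3887$. This is the final contradiction. ∎

## 8. Groups of Lie type: completion of the proofs

**Theorem 8.1.** *Theorems 1.2 and 1.3 hold when $L$ is of Lie type.*

*Proof.* By Theorem 5.1 we may assume that $H$ is not parabolic, so $p$ divides $n$. Theorem 1.3 follows from Proposition 2.5(a) when $p=2$, and from Theorems 6.1 and 7.1 when $p$ is odd. For Theorem 1.2, Proposition 2.5(b) allows us to assume that $|H|$ is even.

*Suppose that $n$ is even.* Then $(*)$ forces $G$ into the list of Theorem 1.3. The action of degree 36 has a subdegree 21, so it fails $(*)$.

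Consider $L=\mathrm{PSL}_2(2^f)$. By [BGLPS, Lemma 6.2] and its proof, all nontrivial subdegrees of $L$ equal $q+1$. Moreover $\mathrm{Out}(L)$ permutes these suborbits as it permutes the pairs $\{\rho,\rho^{-1}\}$ with $1\ne\rho\in\mathbb F_q^*$. A primitive element gives a regular orbit. So every subdegree of $G$ divides $(q+1)|G:L|$, and one equals it. This is Theorem 1.2(6).

*Suppose that $n$ is odd and $(*)$ holds.* Then $p$ is odd, and Proposition 2.5(a) shows that $p\nmid|H|$. The classification of primitive groups of odd degree [K, LSa] leaves the four possibilities below. We show in each that $G$ is 2-transitive or $H$ is a Hall subgroup.

(a) *$H_0$ is the normaliser of a maximal torus $T$ of order dividing $(q\pm1)^l$, and $H_0/T$ is the Weyl group $W$ of the algebraic group, of rank $l$.*

By Proposition 2.5(c), $L$ has a regular suborbit, so $|H_0|$ is coprime to $n$. Suppose that a prime $r$ divides $n$ and $|H|$. Then $r\nmid|W|$, so an element $x\in H$ of order $r$ is a field automorphism, and $q=q_0^r$. Also $L\langle x\rangle\trianglelefteq G$, so we may take $G=L\langle x\rangle$.

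As $x$ centralises $W$, the number of Sylow $r$-subgroups of $H$ is $|T:C_T(x)|$. If $l=1$, this is at most $(q+1)/2$, whereas $|L:C_L(x)|>q^2$. If $l\ge2$, then $r\ge5$ and the algebraic group has dimension at least $4l$. Hence
$$|L:C_L(x)|>q^{16l/5-1}>(q+1)^{2l}\ge|T|^2.$$
In both cases Lemma 2.1(iii) gives an $r$-subdegree, a contradiction.

(b) *$L=\mathrm P\Omega_d^\epsilon(p)$ with $5\le d<p$, and $H$ has type $O_1(p)\wr S_d$.* This includes the subgroups $2^4.A_5$ of $\mathrm{PSp}_4(p)$ and $2^4.A_6$ of $\mathrm{PSL}_4^\pm(p)$.

An odd prime $r$ dividing $|H|$ is at most $d$. Let $x$ be the permutation matrix of an $r$-cycle. Its centraliser has the form $T_0\times O_{d-r+1}(p)$, where $T_0$ is a torus of rank $(r-1)/2$. Its conjugates in $H$ are signed $r$-cycles. Thus
$$|x^L\cap H|\le\frac{2^{r-1}d!}{r\,(d-r)!},\qquad |x^L|>\tfrac14p^{(r-1)(2d-r-1)/2}.$$
The first bound is less than $(2p)^r/2r$, which gives $|x^L|>|x^L\cap H|^2$ for $d\ge6$. For $d=5$ it equals 80 or 384, and the same inequality holds. So every odd prime dividing $|H|$ divides a subdegree.

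(c) *$H_0$ is $A_4$, $S_4$ or $A_5$ in $\mathrm{PSL}_2(q)$, or $\mathrm{Sp}_6(2)$ in $\Omega_7(p)$, or $\Omega_8^+(2)$ or $[2^9].\mathrm{PSL}_3(2)$ in $\mathrm P\Omega_8^+(p)$.*

For the last subgroup, 168 is a subdegree of $L$ by [BGLPS, §6.10], and it is divisible by every prime dividing $|H|$. In the other cases [B, §4] and [BGS2] give a regular suborbit, except for the 2-transitive actions of degrees 7 and 11 and for $\mathrm{PSL}_2(19)$ of degree 57. The last of these has a subdegree 6.

(d) *$G=G_2(p)$ with $p\ge5$, and $H$ is $2^3.\mathrm{PSL}_3(2)$ or $G_2(2)$.*

For $r\in\{3,7\}$, the group $H$ has at most 1728 elements of order $r$. Choose such an element $x$, taking it to have a 3-dimensional fixed space on the 7-dimensional module if $r=3$. Its centraliser is a torus or a Levi subgroup, so
$$|x^G|\ge|G_2(p)|/|\mathrm{GU}_2(p)|>8\cdot10^6>1728^2.$$
Both primes therefore divide subdegrees. ∎

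## 9. Sporadic groups

**Theorem 9.1.** *Theorems 1.2 and 1.3 hold when $L$ is sporadic.*

The actions without a regular suborbit were determined in [BOW] and [NNOW]. They are listed in the two tables of [BGLPS, §8].

For socles of order at most $|Ly|$, subdegrees are tabulated there. Every action that is not 2-transitive has an even subdegree. Among those of odd degree, $(*)$ holds precisely for $M_{11}$ of degree 55, $M_{22}$ of degree 77, $M_{23}$ of degrees 253 and 1771, $M_{24}$ of degree 1771, and $McL$ of degree 275. All but the last have Hall stabilisers. For $McL$ and $McL.2$ the subdegrees are $1,112,162$.

It remains to treat $Th$, $Fi_{23}$, $Co_1$, $J_4$, $Fi_{24}'$, $B$ and $M$. We show that each listed action of even degree has an even subdegree, and that each listed action of odd degree fails $(*)$. The novelty in $Fi_{24}$ has even degree and $O_2(H)\ne1$, so by Lemma 2.1 we may assume that $G=L$. Information on subgroups is taken from [At].

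**Lemma 9.2.** *Let $G$ be one of these seven groups and let $s\in\{2,3\}$. Suppose that $H$ contains $S\in\mathrm{Syl}_s(G)$, and that $Q=O_s(H)$ satisfies $1<Q<S$. Then some two-point stabiliser $D\le H$ has $O_s(DQ/Q)\ne1$.*

*Proof.* By the theorems of Foote and of Flores and Foote [FF, Theorems 1.1 and 1.2], $S$ has no proper nontrivial subgroup that is strongly closed with respect to $G$. So $Q^g\cap H\not\le Q$ for some $g\in G$. This is a normal $s$-subgroup of $D=H\cap H^g$. ∎

### 9.1. Even degree

We may assume that $O_2(H)=1$. The table in [BGLPS] displays an even subdegree for $(Fi_{23},\mathrm P\Omega_8^+(3).S_3)$, $(Co_1,Co_2)$ and $(Fi_{24}',Fi_{23})$.

In each of the following cases, 3 divides $n$ and $H$ has no proper subgroup of index coprime to 6. Lemma 2.1(iv) then gives an even subdegree.

| $G$ | $H$ |
|---|---|
| $Th$ | ${}^3D_4(2).3$ |
| $Fi_{23}$ | $\Omega_7(3)\times S_3$, $\mathrm{Sp}_8(2)$ |
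| $Co_1$ | $3.Suz.2$, $Co_3$, $\mathrm{PSU}_6(2).S_3$ |
| $Fi_{24}'$ | $(3\times\mathrm P\Omega_8^+(3).3).2$, $\Omega_{10}^-(2)$ |
| $B$ | $Th$ |

For $(B,Fi_{23})$ we have $n\equiv4\pmod9$, while every proper subgroup of odd index in $Fi_{23}$ has index divisible by 9. So there is an even subdegree.

The three remaining stabilisers contain a Sylow 3-subgroup of $G$. Their quotients $H/O_3(H)$ are $2^{1+6}.3^{1+2}.2S_4$, $\Omega_7(3)$ and $\mathrm{PSU}_5(2).2$. In none of these does a Sylow 2-subgroup normalise a nontrivial 3-subgroup. For the first, this holds because the largest normal 2-subgroup is self-centralising. For the second it follows from the Borel–Tits theorem and Lemma 2.3, and for the third from Tits' lemma. Hence the subgroup $D$ of Lemma 9.2 has even index.

### 9.2. Odd degree

For $(Fi_{23},2.Fi_{22})$, both $n=31671$ and the subdegree 3510 are divisible by 3. In the cases below, the displayed primes divide $n$. Every subgroup of $H/O_2(H)$ of index coprime to them has trivial $O_2$, so Lemma 9.2 shows that $(*)$ fails.

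| $G$ | $H/O_2(H)$ | Primes |
|---|---|---|
| $Fi_{23}$ | $\mathrm{PSU}_6(2).2$ | 3 |
| $Co_1$ | $\Omega_8^+(2)$, $A_8\times S_3$, $S_3\times3.S_6$, $M_{24}$ | 3, 5, 7 |
| $J_4$ | $M_{24}$, $3.M_{22}.2$ | 11 |
| $Fi_{24}'$ | $M_{24}$ | 3, 5, 7 |
| $B$ | $\mathrm{Sp}_8(2)$, $Co_2$, $M_{22}.2\times S_3$ | 3, 5, 7 |

Two cases remain. For $(Th,2^5.\mathrm{PSL}_5(2))$ the degree is divisible by 7. If $P\in\mathrm{Syl}_7(H)$, then $|P^H|=634880$ and $|P^G|=|Th|/7056>10^{13}$. Lemma 2.1(iii) gives a 7-subdegree.

Finally let $(G,H)=(Fi_{23},2^{11}.M_{23})$, where 15 divides $n$. The points are the maximal commuting sets of 3-transpositions. Each has 23 members, and two distinct sets share at most seven [A]. Fix a transposition $x$ in $\alpha$. Its centraliser acts on the sets containing $x$ as $Fi_{22}$ acts on the cosets of $2^{10}.M_{22}$, and this action has a subdegree 42240 by [BGLPS, §8]. Choose $\beta$ in that suborbit and put $D=H_\beta$. Then
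$$|H:D|\cdot|x^D|=23\cdot42240,\qquad |x^D|\le7.$$
Since 15 divides 42240, the subdegree $|H:D|$ is divisible by 3 or 5. This proves Theorem 9.1. ∎

Theorems 4.1, 8.1 and 9.1 together prove Theorems 1.2 and 1.3.

## References

[A] M. Aschbacher, *3-Transposition Groups*, Cambridge University Press, 1997.

[At] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, *Atlas of Finite Groups*, Oxford University Press, 1985.

[BGLPS] J. Bamberg, M. Giudici, M. W. Liebeck, C. E. Praeger and J. Saxl, The classification of almost simple $\frac32$-transitive groups, *Trans. Amer. Math. Soc.* 365 (2013); arXiv:1103.6069.

[BHR] J. N. Bray, D. F. Holt and C. M. Roney-Dougal, *The Maximal Subgroups of the Low-Dimensional Finite Classical Groups*, Cambridge University Press, 2013.

[BCN] A. E. Brouwer, A. M. Cohen and A. Neumaier, *Distance-Regular Graphs*, Springer, 1989.

[B] T. C. Burness, Base sizes for primitive groups with soluble stabilisers, arXiv:2006.10510.

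[BGS1] T. C. Burness, R. M. Guralnick and J. Saxl, On base sizes for symmetric groups, *Bull. London Math. Soc.* 43 (2011).

[BGS2] T. C. Burness, R. M. Guralnick and J. Saxl, Base sizes for $\mathcal S$-actions of finite classical groups, *Israel J. Math.* 199 (2014).

[BOW] T. C. Burness, E. A. O'Brien and R. A. Wilson, Base sizes for sporadic simple groups, *Israel J. Math.* 177 (2010).

[BT1] T. C. Burness and A. R. Thomas, The classification of extremely primitive groups, arXiv:2005.11553.

[BT2] T. C. Burness and A. R. Thomas, Normalisers of maximal tori and a conjecture of Vdovin, arXiv:2207.09495.

[C] D. A. Craven, The maximal subgroups of the exceptional groups $F_4(q)$, $E_6(q)$ and ${}^2E_6(q)$ and related almost simple groups, *Invent. Math.* (2023); corrected version, arXiv:2103.04869.

[FF] R. J. Flores and R. M. Foote, Strongly closed subgroups of finite groups, *Adv. Math.* 222 (2009).

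[GLPST] M. Giudici, M. W. Liebeck, C. E. Praeger, J. Saxl and P. H. Tiep, Arithmetic results on orbits of linear groups, *Trans. Amer. Math. Soc.* 368 (2016).

[G] G. Glauberman, Central elements in core-free groups, *J. Algebra* 4 (1966).

[K] W. M. Kantor, Primitive permutation groups of odd degree, and an application to finite projective planes, *J. Algebra* 106 (1987).

[KL] P. Kleidman and M. Liebeck, *The Subgroup Structure of the Finite Classical Groups*, Cambridge University Press, 1990.

[LPS] M. W. Liebeck, C. E. Praeger and J. Saxl, The classification of $\frac32$-transitive permutation groups and $\frac12$-transitive linear groups, arXiv:1412.3912.

[LSa] M. W. Liebeck and J. Saxl, The primitive permutation groups of odd degree, *J. London Math. Soc.* 31 (1985).

[LSS] M. W. Liebeck, J. Saxl and G. M. Seitz, Subgroups of maximal rank in finite exceptional groups of Lie type, *Proc. London Math. Soc.* 65 (1992).

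[LS1] M. W. Liebeck and G. M. Seitz, On finite subgroups of exceptional algebraic groups, *J. Reine Angew. Math.* 515 (1999).

[LS2] M. W. Liebeck and G. M. Seitz, A survey of maximal subgroups of exceptional groups of Lie type, in *Groups, Combinatorics and Geometry (Durham, 2001)*, World Scientific, 2003.

[N] J. Nagura, On the interval containing at least one prime number, *Proc. Japan Acad.* 28 (1952).

[NNOW] M. Neunhöffer, F. Noeske, E. A. O'Brien and R. A. Wilson, Orbit invariants and an application to the Baby Monster, *J. Algebra* 341 (2011).

[VR] E. P. Vdovin and D. O. Revin, Theorems of Sylow type, *Russian Math. Surveys* 66 (2011).

[W] H. Wielandt, *Finite Permutation Groups*, Academic Press, 1964.
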